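# Rényi entropies and boundary renormalization group flow: a g-theorem for n > 1 and exact thermal results in the Ising universality class

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary term of the von Neumann entropy decreases along boundary renormalization group flows. The known proofs rest on information inequalities that fail for Rényi entropies. Here we prove a Rényi g-theorem for free fermions by analytic methods. For every quadratic boundary of the critical Ising field theory, with any number of boundary Majorana modes, the ground state boundary Rényi entropy strictly decreases with the interval length for every integer index and for the min-entropy. For any number of channels the same holds for $0<n\le2$. For the Ising model with a boundary magnetic field, we obtain the entanglement crossover in closed form at arbitrary temperature and prove that it is monotonic for every real $n>0$. This function connects the zero temperature result of Cornfeld and Sela with the thermodynamic boundary entropy.

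## I. Introduction

A boundary of a critical 1D system carries a universal entropy $\ln g$, which decreases under renormalization group (RG) flow [1,2]. It also appears in the entanglement entropy of the interval $[0,\ell]$ adjacent to the boundary [3]. Away from fixed points, the boundary term of the Rényi entropy $S_n=\frac1{1-n}\ln\operatorname{tr}\rho^n$ becomes a crossover function $\mathfrak s_n(\ell)$. The entropic g-theorem states that $\mathfrak s_1$ decreases with $\ell$. It follows from monotonicity of relative entropy [4] or from strong subadditivity [5].

Twin-copy experiments, however, measure $n=2$ [6], and replica calculations give integer $n\ge2$. These entropies violate strong subadditivity, even for free Dirac fermions [7]. Monotonicity and convexity theorems exist for Rényi *divergences* [8,9], but those are different quantities. We know of no published proof that $\mathfrak s_n$ with $n>1$ is monotonic along a fermionic boundary flow.

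The closest exact result is that of Cornfeld and Sela [10]. They computed $\mathfrak s_n(\ell)$ at zero temperature for the Ising model with a boundary field, in terms of Meijer G functions. Their curves decrease, but monotonicity was not proved, and finite temperature was left open. A Dirac version of the model was solved for $n=1$ in Ref. [4]. At finite temperature, the magnetization is known exactly [11], while the entanglement has been treated perturbatively near fixed points [12]. Determinant formulas for exactly marginal defects were obtained recently [13].

In this paper we solve the boundary Ising crossover at every temperature and prove its monotonicity for all $n$ (Theorem 1). We then prove a Rényi g-theorem for general quadratic boundaries (Theorem 2).

## II. Entanglement entropy

We first recall the Gaussian formalism [14]. A Gaussian Majorana state is specified by a real antisymmetric operator $\mathcal J$ with $\|\mathcal J\|\le1$. Restricted to a finite set of modes, $\mathcal J$ has eigenvalues $i\tanh(\epsilon/2)$, and

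$$
S_n=\frac12\sum_\epsilon h_n(\epsilon),\qquad 
h_n(\epsilon)=\frac1{1-n}\ln\frac{2^{1-n}\cosh(n\epsilon/2)}{\cosh^n(\epsilon/2)} .
$$

The replica sector with twist $e^{2\pi i\beta}$ is described by

$$
W_\beta=\cos\pi\beta+\mathcal J\sin\pi\beta .
$$

In the strip $|\mathrm{Re}\,\beta|<\frac12$, the Hermitian part of $W_\beta$ is at least $\cos(\pi\,\mathrm{Re}\,\beta)\,e^{-\pi|\mathrm{Im}\,\beta|}$.

The modes of our subsystem will form a space $\mathcal K_0\oplus\mathcal E$. Here $\mathcal K_0$ describes the interval with a conformal boundary, and $\mathcal E$ has finite dimension $M$. We define $\mathfrak s_n=S_n(\mathcal K_0\oplus\mathcal E)-S_n(\mathcal K_0)$ by truncating $\mathcal K_0$ to finitely many modes and then removing the cutoff. The normalized twist expectation value is the determinant of a Schur complement,

$$
\mathfrak t_\beta=\det\Sigma_\beta,\qquad 
\Sigma_\beta=W_{\mathcal{EE}}-W_{\mathcal E0}W_{00}^{-1}W_{0\mathcal E}. \tag{1}
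$$

Appendix A shows that the cutoff can be removed, and gives two representations:

$$
\mathfrak s_n=\frac n{1-n}\int_0^\infty(\tanh\pi ny-\tanh\pi y)\,\arg\mathfrak t_{\frac12+iy}\,dy, \tag{2}
$$

$$
(1-n)\,\mathfrak s_n=\sum_{\beta_j>0}\ln\mathfrak t_{\beta_j}
+n\sin\pi n\int_0^\infty\frac{\ln\mathfrak t_{iy}\,dy}{\cosh2\pi ny+\cos\pi n}. \tag{3}
$$

In Eq. (3), $\beta_j=(n-1-2j)/2n$ with $j=0,1,\dots$. For integer $n\ge2$ only the usual replica sum remains. The limiting cases are

$$
\mathfrak s_1=\frac\pi2\int_0^\infty\frac{\ln\mathfrak t_{iy}}{\sinh^2\pi y}\,dy,\qquad 
\mathfrak s_\infty=-\int_0^{1/2}\ln\mathfrak t_\beta\,d\beta . \tag{4}
$$

## III. Ising boundary universality class and its quadratic extensions

Consider $N$ massless Majorana fields on a half-line and $M\ge1$ boundary Majorana modes $\eta$. We allow arbitrary bilinear couplings among the $\eta$'s, given by a real antisymmetric matrix $K$. We also allow arbitrary bilinear couplings between $\eta$ and the fields at the boundary, given by a real $M\times N$ matrix $v$. The equations of motion are

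$$
\dot\eta=-A\eta+v\,\psi_{\rm in},\qquad \psi_{\rm out}=\psi_{\rm in}-v^{\top}\eta,\qquad A=K+\tfrac12vv^\top. \tag{5}
$$

Decoupled modes only add a constant to the entropy, so we discard them. The spectrum of $A$ then lies in $\mathrm{Re}\,z>0$.

The reflection amplitude at frequency $p$ is the unitary matrix $R(-ip)$, where

$$
R(z)=1-v^\top(z+A)^{-1}v .
$$

From $A+A^\top=vv^\top$ one obtains

$$
R(z)^{-1}=R(-z)^\top,\qquad 1-R(k)^\top R(k)=2k\,v^\top(k+A^\top)^{-1}(k+A)^{-1}v . \tag{6}
$$

Thus $R(k)$ is a contraction for $k>0$, and $|R(k)|<1$ when $N=1$.

The case $N=1$ comprises the quadratic boundaries of the Ising theory. For $M=N=1$ it is the boundary magnetic field $h$, with $A=\lambda=4\pi h^2$ and $v^2=2\lambda$ [15,10]. Larger $N$ includes resonant levels and noninteracting dots with several leads.

Following Ref. [4], we evolve the subsystem back to a light ray. Equation (5) maps the boundary modes and the fields on $[0,\ell]$ at time $0$ invertibly onto $\eta(-\ell)$ and $\psi_{\rm in}(t)$ with $|t|<\ell$. Set $x=-\ell-t$ and $L=2\ell$. Then $\eta(-\ell)=\int_0^\infty e^{-Ax}v\,\psi_{\rm in}\,dx$. It follows that:

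- $\mathcal K_0$ consists of the incoming modes on $-L<x<0$;
- $\mathcal E$ is spanned by the rows of $e^{-Ax}v$ on $x>0$, which are orthonormal.

At temperature $T$, the incoming field has the principal value kernel $\mathcal J(x,y)=T/\sinh\pi T(x-y)$. For $M=N=1$ and $T=0$, our $\mathfrak t_\beta$ and $\mathfrak s_n$ are the quantities of Ref. [10].

## IV. Algebraic equation for the twist

Write $s=\sin\pi\beta$ and $\sigma=\beta s/\pi$, and define

$$
w(x)=\frac{\sinh\pi Tx}{\sinh\pi T(x+L)},\qquad 
f_\gamma(x)=\frac{\pi T\,w(x)^\gamma}{\sinh\pi T(x+L)},\qquad 
F_\gamma(z)=\int_0^\infty e^{-zx}f_\gamma(x)\,dx .
$$

The last function is continued analytically in $\gamma$. Abbreviate

$$
a=F_{\beta-1},\qquad b=F_\beta,\qquad c=F_{-\beta},\qquad d=F_{-\beta-1},
$$

and let $\mathsf a=a(A)v$, and likewise $\mathsf b,\mathsf c,\mathsf d$. Appendix B shows that

$$
\partial_L\Sigma=\sigma\,\mathsf b\mathsf c^\top,\qquad 
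A\Sigma+\Sigma A^\top=\sigma(\mathsf b\mathsf c^\top-\mathsf a\mathsf d^\top). \tag{7}
$$

This low rank structure is of the type familiar from integrable kernels [16]. The second equation determines $\Sigma$ algebraically, and the first gives

$$
\partial_L\ln\mathfrak t_\beta=\sigma\operatorname{tr}\,\mathsf c^\top\Sigma^{-1}\mathsf b . \tag{8}
$$

For imaginary twist $\beta=iy$, we have $\Sigma>0$, $\mathsf c=\bar{\mathsf b}$ and $\sigma<0$. Hence $\mathfrak t_{iy}$ decreases with $L$, which settles $n\le1$. For $n>1$ we need real $\beta$. There $\Sigma$ is not Hermitian, $\mathsf b\ne\mathsf c$, and Eq. (8) has no evident sign.

## V. Analytic results

### A. The boundary Ising crossover at any temperature

**Theorem 1.** Let $M=N=1$, $q=e^{-4\pi T\ell}$ and $\alpha=\frac12+\frac\lambda{2\pi T}$. Then

$$
\begin{aligned}
\mathfrak t_\beta=\frac{\Gamma(\alpha)^2}{\Gamma(\alpha+\beta)\Gamma(\alpha-\beta)}\Big[&{}_2F_1(\beta,\alpha;\alpha+\beta;q)\,{}_2F_1(-\beta,\alpha;\alpha-\beta;q)\\
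&+\frac{\beta^2q}{\alpha^2-\beta^2}\,{}_2F_1(1+\beta,\alpha;\alpha+1+\beta;q)\,{}_2F_1(1-\beta,\alpha;\alpha+1-\beta;q)\Big].
\end{aligned}\tag{9}
$$

For every $T\ge0$ and every $n\in(0,\infty]$, the entropy $\mathfrak s_n(\ell)$ decreases strictly from $\mathfrak s_n(0)=\frac12\ln2$.

The proof is in Appendix C. Equations (2)–(4) and (9) give all the entropies as functions of $\lambda\ell$ and $T\ell$. Two limits connect with earlier work.

At $T=0$, with $X=2\lambda\ell$ and $U$ the Tricomi function,

$$
\mathfrak t_\beta=U(\beta,1,X)\,U(-\beta,1,X)+\beta^2\,U(1+\beta,1,X)\,U(1-\beta,1,X). \tag{10}
$$

Its large-$X$ expansion is

$$
-\ln\mathfrak t_\beta=\frac{2\beta^2}X-\frac{2\beta^2}{X^2}+\frac{10(\beta^2+\beta^4)}{3X^3}+\dots,
$$

in agreement with Appendix D of Ref. [10].

For $T>0$ and $\ell\to\infty$, only the prefactor of Eq. (9) survives. For integer $n\ge2$, Gauss's multiplication formula then gives

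$$
\mathfrak s_n\to\frac1{1-n}\ln\frac{g(n\nu)}{g(\nu)^n},\qquad 
g(\nu)=\frac{\sqrt{2\pi}\,(\nu/e)^\nu}{\Gamma(\nu+\frac12)},\qquad \nu=\frac\lambda{2\pi T}.
$$

This is the thermal Rényi entropy of the known boundary partition function [17], normalized to $g(\infty)=1$.

### B. The Rényi g-theorem

**Theorem 2.** At $T=0$, for every boundary of the form (5), $\mathfrak s_n(\ell)$ is strictly decreasing in $\ell$ in each of the following cases:

1. $N=1$ and $n\in(0,2]\cup[3,4]\cup[5,6]\cup\cdots$ or $n=\infty$. This includes every positive integer.
2. $N$ is arbitrary and $0<n\le2$.

The theorem rests on two inequalities for real twist. In them, $a,b,c,d$ are evaluated at $k$, with $T=0$ and unit interval length.

For $N=1$ and $0<\beta<\frac12$, Appendix E proves

$$
L\partial_L\ln\mathfrak t_\beta\ \ge\ \frac{\sin\pi\beta}{\pi\Gamma(\beta)^2}\int_0^\infty e^{-k}k^{2\beta}\,a\,c\,\big(1-|R(k/L)|\big)\,dk\ >0 . \tag{11}
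$$

For any $N$ and $0<\beta\le\frac14$, Appendix F proves

$$
L\partial_L\ln\mathfrak t_\beta>0 . \tag{12}
$$

*Proof of Theorem 2.* By Eq. (8), $\partial_L\ln\mathfrak t_{iy}<0$ for $y\neq0$. The inequality is strict because $F_{iy}$ has no zeros in the right half-plane (Appendix D).

For $n<1$ the sum in Eq. (3) is empty and $\sin\pi n>0$, so $\mathfrak s_n$ decreases. The cases $n=1$ and $n=\infty$ follow from Eq. (4), the latter with Eq. (11).

For $n>1$ with $\sin\pi n\le0$, the sum in Eq. (3) strictly increases by Eq. (11), and the integral term does not decrease. Since $1-n<0$, case 1 follows. For $1<n\le2$ the only term in the sum has $\beta_0\le\frac14$, so Eq. (12) gives case 2. ∎

As a check, consider the magnetic field at large $X$. The two sides of Eq. (11) then behave as $2\beta^2/X$ and $(1+2\beta)\beta^2/X$, so the bound becomes sharp as $\beta\to\frac12$.

## VI. Conclusions and outlook

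The boundary Ising crossover is now known in closed form at all temperatures, and all of its Rényi entropies are monotonic. At zero temperature, monotonicity of the integer Rényi entropies extends to every quadratic Ising boundary. Monotonicity of the second Rényi entropy extends to every quadratic fermionic impurity. In place of strong subadditivity, the proofs use the analyticity and unitarity of the reflection amplitude.

Several cases remain open. For a general single-channel boundary we have not treated $2j<n<2j+1$ with $j\ge1$, where the two terms of Eq. (3) compete. We have not treated $n>2$ for several coupled channels, or $n>1$ at $T>0$ beyond the magnetic field. Whether interacting boundaries obey a Rényi g-theorem is not decided by these methods.

## Appendix A: Entropy formulas

First take $\mathcal K_0$ finite dimensional, so that $\mathfrak t_\beta$ is a ratio of two determinants of $W_\beta$. It is even in $\beta$, because $W_\beta^\top=W_{-\beta}$.

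The eigenvalues of $W_\beta$ are $\cosh(\epsilon/2+i\pi\beta)/\cosh(\epsilon/2)$. As $\beta\to\frac12+iy$ from inside the strip, their phases tend to $\frac\pi2\operatorname{sgn}(\epsilon-2\pi y)$. The identity

$$
\frac\pi2\int_{\mathbb R}h_n'(2\pi y)\operatorname{sgn}(\epsilon-2\pi y)\,dy=\frac12h_n(\epsilon)
$$

then gives Eq. (2). Equivalently,

$$
(1-n)\mathfrak s_n=\frac{in}2\int_{\frac12-i\infty}^{\frac12+i\infty}\big[\tan\pi n(\beta-\tfrac12)+\cot\pi\beta\big]\ln\mathfrak t_\beta\,d\beta .
$$

Shift the contour to the imaginary axis. The tangent has poles at $\beta_j$ with residue $-1/\pi n$. On the axis only the even part of the bracket contributes, and it equals $-\sin\pi n/(\cos2\pi n\beta+\cos\pi n)$. This gives Eq. (3), and its limits give Eq. (4).

Now remove the cutoff. Since the Hermitian part of $W_\beta$ is bounded below, the truncated Schur complements converge to $\Sigma_\beta$ throughout the strip. They have positive Hermitian part, so $|\arg\mathfrak t_\beta|<M\pi/2$. Bounded harmonic functions that converge in the strip have weak-* convergent boundary values. Hence Eq. (2) passes to the limit.

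Equations (3) and (4) pass to the limit by dominated convergence. The required cutoff-independent bounds are $|\ln\mathfrak t_{iy}|\le M\pi|y|$, $\ln\mathfrak t_\beta=O(\beta^2)$ near zero, and $|\ln\mathfrak t_\beta|\le M\ln(2/\cos\pi\beta)$ for real $\beta$.

## Appendix B: Derivation of Eq. (7)

We claim that $\Sigma$ is the restriction to $\mathcal E$ of the operator

$$
\mathcal S=\cos\pi\beta+s\,\frac{T}{\sinh\pi T(x-y)}\Big(\frac{w(x)}{w(y)}\Big)^\beta . \tag{B1}
$$

This is a form of the known interval resolvent [18].

At $T=0$ we have $\mathcal J^2=-1$, so $W_\beta^{-1}=\cos\pi\beta-s\mathcal J$. The Schur complement onto the exterior of the interval is the inverse of the restriction of $W_\beta^{-1}$ to that exterior. Use the variable $u=\ln w$, and flip the sign of the modes at $x<-L$. The exterior becomes the full line, and $\mathcal J$ becomes convolution with $1/(2\pi\sinh\frac u2)$, whose symbol is $-i\tanh\pi\kappa$. The Schur complement therefore has symbol

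$$
\frac{\cosh\pi\kappa}{\cosh\pi(\kappa+i\beta)}=\cos\pi\beta-is\tanh\pi(\kappa+i\beta).
$$

Shifting $\kappa$ by $i\beta$ multiplies the kernel by $e^{\beta(u-u')}$, which gives Eq. (B1). The map $x\mapsto e^{2\pi Tx}$ reduces $T>0$ to this case.

Differentiating the kernel in Eq. (B1) gives

$$
\partial_L\mathcal S=\sigma f_\beta(x)f_{-\beta}(y),\qquad 
(\partial_x+\partial_y)\mathcal S=\sigma\big[f_\beta(x)f_{-\beta}(y)-f_{\beta-1}(x)f_{-\beta-1}(y)\big].
$$

The first identity is the first of Eqs. (7).

For the second, let $e(x)$ be an entry of $e^{-Ax}v$. When $\mathrm{Re}\,\beta<0$, integration by parts in $y$ has no boundary term. For $x>0$ it yields

$$
(\mathcal Se)'-\mathcal Se'=\sigma f_\beta\int_0^\infty f_{-\beta}\,e-\sigma f_{\beta-1}\int_0^\infty f_{-\beta-1}\,e .
$$

Both sides continue analytically to $0<\beta<\frac12$. There $(\mathcal Se)(0^+)=0$, because $\mathrm{PV}\int_0^\infty\tau^{-\beta}(1-\tau)^{-1}d\tau=-\pi\cot\pi\beta$. Pair the identity with $e^{-Ax}v$ and integrate by parts in $x$. This gives the second of Eqs. (7).

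## Appendix C: Proof of Theorem 1

For $M=N=1$, with all $F_\gamma$ evaluated at $\lambda$, Eq. (7) reads

$$
\mathfrak t_\beta=\sigma(bc-ad),\qquad 
\partial_L\ln\mathfrak t_\beta=\frac{2\lambda}{1-r_\beta r_{-\beta}},\qquad r_\beta=\frac{F_{\beta-1}}{F_\beta}. \tag{C1}
$$

Substituting $e^{-2\pi Tx}$ as the integration variable gives

$$
F_\gamma=q^{(1+\gamma)/2}B(\alpha,1+\gamma)\,{}_2F_1(1+\gamma,\alpha;\alpha+1+\gamma;q).
$$

This proves Eq. (9). At $T=0$ one has $F_\gamma=\Gamma(1+\gamma)U(1+\gamma,1,X)$, which proves Eq. (10).

### 1. Lemma

The ratio $r_\beta$ is a nonconstant Stieltjes function of $\beta$. That is,

$$
r_\beta=r_\infty+\int_{[0,\infty)}\frac{d\tau(t)}{\beta+t},\qquad r_\infty\ge0,\quad d\tau\ge0 .
$$

### 2. Proof

Let $T>0$. The substitution $y=w/\sqrt q$ gives $F_\gamma=q^{(1+\gamma)/2}I_\gamma$, where

$$
I_\gamma=\int_0^1y^\gamma(1-y)^{\alpha-1}(1-qy)^{-\alpha}\,dy .
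$$

For $\beta>0$, integrating the derivative of $y^\beta(1-y)^\alpha(1-qy)^{1-\alpha}$ gives

$$
\beta(I_{\beta-1}-I_\beta)=\alpha(1-q)I_\beta+q(\beta+1)(I_\beta-I_{\beta+1}).
$$

Hence the positive function $u_\beta=\beta(I_{\beta-1}/I_\beta-1)$ obeys

$$
u_\beta=\alpha(1-q)+q\Big(\frac1{\beta+1}+\frac1{u_{\beta+1}}\Big)^{-1}.
$$

The right side is a contraction in $u_{\beta+1}$ with constant $q$, and $u_{\beta+j}=O(j)$. So $u_\beta$ is the limit of the truncated continued fractions.

Complete Bernstein functions are closed under positive combinations, harmonic sums, the shift $\beta\to\beta+1$, and pointwise limits. Dividing one by $\beta$ gives a Stieltjes function [19]. Therefore $r_\beta=q^{-1/2}(1+u_\beta/\beta)$ is Stieltjes. The case $T=0$ is a pointwise limit. Finally, $r_\beta$ is nonconstant because it has a pole at $\beta=0$. ∎

### 3. Application

The lemma gives

$$
r_\beta r_{-\beta}=r_\infty^2+r_\infty\!\int\frac{2t\,d\tau(t)}{t^2-\beta^2}
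+\iint\Big[\frac t{t^2-\beta^2}+\frac{t'}{t'^2-\beta^2}\Big]\frac{d\tau(t)\,d\tau(t')}{t+t'},
$$

where the last integrand is read as $-1/\beta^2$ at $t=t'=0$. This expression has strictly positive imaginary part when $\mathrm{Im}\,\beta^2>0$.

By Eq. (C1), $\arg\mathfrak t_{\frac12+iy}$ therefore strictly increases with $L$ for $y>0$. The kernel in Eq. (2) is negative for every $n\in(0,\infty]$, so $\mathfrak s_n$ strictly decreases. As $L\to0$, we have $\Sigma\to W_{\mathcal{EE}}=\cos\pi\beta$, and Eq. (2) gives $\frac12\ln2$. ∎

## Appendix D: Dressed Tricomi functions

From now on $T=0$ and $0<\beta<\frac12$. We rescale $A\to LA$ and $v\to\sqrt L\,v$ to set $L=1$, and write $\varphi=L\partial_L\ln\mathfrak t_\beta$.

### 1. Properties of $F_\gamma$

The function $F_\gamma(z)=\int_0^\infty e^{-zx}x^\gamma(1+x)^{-\gamma-1}dx$ continues analytically to the plane cut along the negative axis. It behaves as $-\ln z$ at zero and as $\Gamma(1+\gamma)z^{-1-\gamma}$ at infinity.

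For $-1<\gamma<0$ and $x>0$, rotating the integration contour gives

$$
F_\gamma(-x\pm i0)=e^{-x}F_{-\gamma-1}(x)-e^{\mp i\pi\gamma}\Psi_\gamma(x),\qquad 
\Psi_\gamma=\int_0^1\frac{e^{-x\tau}\tau^\gamma\,d\tau}{(1-\tau)^{\gamma+1}}>0 .
$$

By continuation in $\gamma$, for all real noninteger $\gamma$,

$$
\mathrm{Im}\big[e^{i\pi\gamma}F_\gamma(-x+i0)\big]=\sin\pi\gamma\;e^{-x}F_{-\gamma-1}(x). \tag{D1}
$$

Kummer's equation is $(ze^{-z}F_\gamma')'=(1+\gamma)e^{-z}F_\gamma$. Multiply by $\bar F_\gamma$ and integrate along $z+t$, $t>0$:

$$
zF_\gamma'(z)\overline{F_\gamma(z)}=-\int_0^\infty e^{-t}\Big[(z+t)|F_\gamma'(z+t)|^2+(1+\gamma)|F_\gamma(z+t)|^2\Big]dt .
$$

Let $\mathrm{Re}\,z\ge0$ and $z\neq0$. Taking the real part shows that $F_\gamma(z)\ne0$ for $\mathrm{Re}\,\gamma>-1$. Dividing by $z$ first shows that, for real $\gamma>-1$,

$$
|F_\gamma(z+t)|\le|F_\gamma(z)|\qquad(t\ge0). \tag{D2}
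$$

We also need

$$
0<c(k)\le a(k)\quad(k>0),\qquad |c(ip)|\le|a(ip)|\quad(p>0). \tag{D3}
$$

The first inequality follows from the integral for $F_\gamma$. For the second, consider $a(z)a(-z)-c(z)c(-z)$ in the upper half-plane. At $z=\pm x+i0$ its real part is $\cos\pi\beta\,(a\Psi_{\beta-1}+c\Psi_{-\beta})>0$. It vanishes at infinity and is only logarithmically singular at zero. Its real part is therefore positive at $z=ip$.

### 2. Dressing

Let $Y=\mathsf c^\top\Sigma^{-1}$, and define the $N\times N$ matrices

$$
P(z)=1+\sigma Y(z-A)^{-1}\mathsf b,\qquad Q(z)=\sigma Y(z-A)^{-1}\mathsf a,
$$

$$
\hat a(z)=a(z)P(z)-b(z)Q(z),\qquad \hat c(z)=\big[c(z)P(-z)-d(z)Q(-z)\big]R(z)^{-1}.
$$

Neither $\hat a$ nor $\hat c$ has poles, for the following reasons.

- For $\hat a$, the matrix $(z-A)^{-1}[a(z)b(A)-b(z)a(A)]$ is regular.
- For $\hat c$ in the left half-plane, use Eq. (6) and $(z-A)^{-1}vR(z)^\top=(z+A^\top)^{-1}v$.
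- For $\hat c$ in the right half-plane, multiply the second of Eqs. (7) by $Y(z+A)^{-1}$ on the left and by $(z-A^\top)^{-1}v$ on the right. This gives
$$
\big[P(-z)\mathsf c^\top-Q(-z)\mathsf d^\top\big](z-A^\top)^{-1}v=Y(z+A)^{-1}\Sigma v ,
$$
which is regular. Since $R^{-1}=1+v^\top(z-A^\top)^{-1}v$, the left side differs from $\hat c$ by a regular function.

Both functions are real on the positive axis. Equations (D1) and (6) give their jumps:

$$
\begin{aligned}
\mathrm{Im}\big[e^{i\pi\beta}\hat a(-k+i0)\big]&=s\,e^{-k}\,\hat c(k)R(k),\\
\mathrm{Im}\big[e^{-i\pi\beta}\hat c(-k+i0)\big]&=-s\,e^{-k}\,\hat a(k)R(k)^\top .
\end{aligned}\tag{D4}
$$

The ratios $\chi=\hat a/a$ and $\omega=\hat c/c$ are bounded and analytic in the right half-plane. By Eq. (8),

$$
\operatorname{tr}\chi(z)=N+\varphi/z+O(z^{-2}). \tag{D5}
$$

Let $(H\mu)(z)=\int_0^\infty\mu(k)\,dk/(z+k)$. Cauchy's formula and Eq. (D4) give

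$$
z^\beta\hat a(z)=\Gamma(\beta)-\frac s\pi H\big(e^{-k}k^\beta\hat cR\big)(z). \tag{D6}
$$

The same formula holds with $a,c,1$ in place of $\hat a,\hat c,R$.

Write $\langle X,X'\rangle=\operatorname{tr}XX'^\top$, let $\|\cdot\|$ be the Hilbert–Schmidt norm, and set $J(k)=\langle\omega R,\chi\rangle$. By subharmonicity, both $u=\chi$ and $u=\omega$ satisfy

$$
\|u(k)\|^2\le\frac2\pi\int_0^\infty\frac{k\,\|u(ip)\|^2}{k^2+p^2}\,dp . \tag{D7}
$$

## Appendix E: Proof of Eq. (11)

Here $N=1$, so $J=R\chi\omega$.

### 1. $|\omega|\le|\chi|$ on the imaginary axis

In the upper half-plane let $G(z)=e^{-i\pi\beta}c(z)a(-z)$, which is $O(1/z)$. By Eq. (D1), its imaginary part is $-se^{-k}c^2$ at $z=k$ and $-se^{-k}a^2$ at $z=-k$. Hence

$$
G(ip)=\frac s\pi\int_0^\infty e^{-k}\,\frac{k(a^2-c^2)-ip(a^2+c^2)}{k^2+p^2}\,dk . \tag{E1}
$$

Fix $p_0>0$. Put $\kappa_1=\mathrm{Re}\,G(ip_0)\ge0$ and $\kappa_0=-p_0\,\mathrm{Im}\,G(ip_0)>0$, and define

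$$
f(z)=\frac{\kappa_0-\kappa_1z}{z^2+p_0^2},\qquad m(k)=e^{-k}\big[f(-k)a^2-f(k)c^2\big].
$$

By Eq. (D3), $m>0$. The residue of $fG$ at $ip_0$ is $-\frac12|G(ip_0)|^2$. The numerator of $\mathrm{Re}(fG)(ip)$ vanishes at $p=p_0$. Subtracting that vanishing value and using Eq. (E1) gives

$$
\mathrm{Re}(fG)(ip)=\frac s\pi\int_0^\infty\frac{k\,m(k)}{k^2+p^2}\,dk . \tag{E2}
$$

Integrate $f(z)e^{-i\pi\beta}c(z)\chi(z)\hat a(-z)$ around the first quadrant, indenting at $ip_0$. On the imaginary axis it equals $fG|\chi|^2$. Taking the imaginary part and using Eq. (D4),

$$
-s\int_0^\infty e^{-k}f(k)c^2J\,dk=\int_0^\infty\mathrm{Re}(fG)\,|\chi|^2dp-\frac\pi2|G\chi|^2(ip_0).
$$

Similarly, integrating $f(z)e^{-i\pi\beta}\hat c(z)a(-z)\omega(-z)$ around the second quadrant gives

$$
-s\int_0^\infty e^{-k}f(-k)a^2J\,dk=-\int_0^\infty\mathrm{Re}(fG)\,|\omega|^2dp-\frac\pi2|G\omega|^2(ip_0).
$$

Subtract the two identities and apply Eqs. (E2) and (D7):

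$$
\pi|G|^2\big(|\chi|^2-|\omega|^2\big)(ip_0)\ \ge\ s\int_0^\infty m\,\big(\chi^2+\omega^2-2R\chi\omega\big)\,dk\ \ge0 .
$$

### 2. $|\omega|\le|\chi|$ on the positive axis

For $\mathrm{Re}\,z>0$ and $\pm\mathrm{Im}\,z>0$, define

$$
\Psi(z)=e^{\mp i\pi\beta}\big[\hat a(-z)-e^{-z}R(z)\hat c(z)\big].
$$

By Eq. (D4) it has no jump across the positive axis. Therefore $\Phi=z^{2\beta}\hat a\Psi$ is bounded and analytic in the right half-plane, and it tends to $\Gamma(\beta)^2$ as $z\to+\infty$.

On the imaginary axis,

$$
\Phi(ip)=p^{2\beta}\big[|\hat a|^2-e^{-ip}R\,\hat c\,\hat a\big].
$$

Here $|R|=1$, and $|\hat c|\le|\hat a|$ by Step 1 and Eq. (D3). So $\mathrm{Re}\,\Phi\ge0$ on the boundary, and hence inside.

A nonzero analytic function with nonnegative real part is outer. If a product of two bounded analytic functions is outer, then so is each factor [20]. Since $\Phi=\chi\cdot z^{2\beta}a\Psi$, the function $\chi$ is outer. It therefore has no zeros, and the boundary inequality $|\omega|\le|\chi|$ holds throughout the half-plane.

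### 3. Comparison

Let $V=k^\beta\hat a/\Gamma(\beta)$ and $V_0=k^\beta a/\Gamma(\beta)$. Equation (D6) becomes

$$
V=1-H(\varrho V),\qquad V_0=1-H(\varrho_0V_0),
$$

where

$$
\varrho_0=\frac s\pi e^{-k}\frac ca\le\frac1\pi,\qquad \varrho=\varrho_0R\,\frac\omega\chi .
$$

Step 2 gives $|\varrho|\le\varrho_0|R|$.

Put $\varepsilon=\varrho_0-\varrho$, $\delta=\varrho_0V_0-\varrho V$ and $\Delta=V-V_0=H\delta$. Equation (D5) gives $\varphi=\int\delta$. The symmetry of $H$ turns this into $\varphi=\int\varepsilon V_0V$. Since $\varepsilon V_0=\delta+\varrho\Delta$,

$$
\varphi=\int\varepsilon V_0^2+\int\delta\,H\delta+\int\varrho\,(H\delta)^2 .
$$

By Hilbert's inequality, $0\le H\le\pi$ on $L^2(0,\infty)$, so $H^2\le\pi H$. As $\varrho\ge-1/\pi$, the last two terms have a nonnegative sum. Therefore

$$
\varphi\ge\int_0^\infty\varrho_0V_0^2\,(1-|R|)\,dk,
$$

which is Eq. (11). ∎

## Appendix F: Proof of Eq. (12)

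Now $N$ is arbitrary and $\beta\le\frac14$. Put

$$
m^+=e^{-k}ab,\qquad m^-=-e^{-k}cd,\qquad m=m^++m^- .
$$

The single-mode twist $\sigma(bc-ad)$ of Eq. (C1) is positive. With Eq. (D3), this gives $cd<bc^2/a\le ab$. Hence $m>0$.

### 1. A quadratic inequality

By Eq. (D1), for $\mathrm{Im}\,z>0$,

$$
e^{i\pi\beta}b(z)c(-z)=\frac s\pi\int_0^\infty\Big[\frac{m^+(k)}{k-z}+\frac{m^-(k)}{k+z}\Big]dk .
$$

The left side is $O(z^{-2})$, so $\int m^+=\int m^-$. At $z=ip$ the real part is $\frac s\pi\int km\,dk/(k^2+p^2)$.

Integrate $e^{i\pi\beta}b(z)\langle\omega(z),\hat c(-z)\rangle$ around the first quadrant. Equations (D4), (D7) and (6) give

$$
2\int m^+J\ \ge\ \int m\,\|\omega\|^2\ \ge\ \int m\,\|\omega R\|^2 .
$$

With $\xi=\chi-1$ and $\zeta=\omega R-1$, this reads

$$
\int\operatorname{tr}(m^+\xi-m^-\zeta)\ \ge\ -\int m^+\langle\zeta,\xi\rangle+\frac12\int m\,\|\zeta\|^2 . \tag{F1}
$$

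### 2. The left side

Let $\delta=e^{-k}k^\beta c\,\zeta$. Equations (D6) and (D5) give

$$
k^\beta a\,\xi=-\frac s\pi H\delta,\qquad \varphi=-\frac s{\pi\Gamma(\beta)}\operatorname{tr}\int\delta .
$$

Equation (D1) also gives $k^{-\beta}d=\Gamma(-\beta)+\frac s\pi H(e^{-k}k^{-\beta}b)$. By the symmetry of $H$,

$$
\int m^+\xi=-\int\big[k^{-\beta}d-\Gamma(-\beta)\big]\delta=\int m^-\zeta+\Gamma(-\beta)\int\delta .
$$

The left side of Eq. (F1) therefore equals $\pi^2\varphi/(\beta s^2)$.

### 3. The cross term

Let $f(z)=z^{-2\beta}b(z)/c(z)$. Integrating $f(z)\langle H\delta(z),H\delta(-z)\rangle$ around the first quadrant gives

$$
-\int m^+\langle\zeta,\xi\rangle=\frac s\pi\int f\,\langle\delta,H\delta\rangle\,dk
=\frac s{\pi^2}\int_0^\infty\mathrm{Re}f(ip)\,\|H\delta(ip)\|^2dp .
$$

Kummer's equation implies $\big(ze^{-z}(b'c-bc')\big)'=2\beta e^{-z}bc$. Hence

$$
z\,\partial_z\ln\frac bc=-2\beta\int_0^\infty e^{-t}\,\frac{(bc)(z+t)}{(bc)(z)}\,dt .
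$$

By Eq. (D2), this has modulus at most $2\beta$ for $\mathrm{Re}\,z\ge0$. Integrating along a quarter circle from the positive axis gives $|\arg(b/c)(ip)|\le\pi\beta$. Thus $|\arg f(ip)|\le2\pi\beta\le\frac\pi2$, and the cross term is nonnegative.

Equation (F1) now yields

$$
\varphi\ \ge\ \frac{\beta\sin^2\pi\beta}{2\pi^2}\int_0^\infty m\,\|\omega R-1\|^2\,dk .
$$

The determinant $\det R=\det(z-A)/\det(z+A)$ has zeros in the right half-plane, where $\omega$ is analytic. So $\omega R$ is not identically $1$, and $\varphi>0$. ∎

## References

[1] I. Affleck and A. W. W. Ludwig, Phys. Rev. Lett. **67**, 161 (1991).

[2] D. Friedan and A. Konechny, Phys. Rev. Lett. **93**, 030402 (2004).

[3] P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).

[4] H. Casini, I. Salazar Landea and G. Torroba, arXiv:1607.00390.

[5] J. Harper, H. Kanda, T. Takayanagi and K. Tasuki, arXiv:2403.19934.

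[6] R. Islam et al., Nature **528**, 77 (2015).

[7] D. Blanco, T. Ferreira Chase, J. Laurnagaray and G. Pérez-Nadal, arXiv:2112.14237.

[8] H. Casini, R. Medina, I. Salazar Landea and G. Torroba, arXiv:1807.03305.

[9] T. Kibe and P. Roy, arXiv:2605.15272; T. Faulkner, arXiv:2611.11760.

[10] E. Cornfeld and E. Sela, arXiv:1705.04181.

[11] A. LeClair, F. Lesage and H. Saleur, Phys. Rev. B **54**, 13597 (1996); E. Sela and A. K. Mitchell, J. Stat. Mech. P04006 (2012).

[12] E. Eriksson and H. Johannesson, Phys. Rev. B **84**, 041107 (2011).

[13] N. Abate, A. Fernández and C. D. Fosco, arXiv:2612.29511.

[14] I. Peschel, J. Phys. A **36**, L205 (2003); B.-Q. Jin and V. E. Korepin, arXiv:quant-ph/0304108; H. Casini, C. D. Fosco and M. Huerta, J. Stat. Mech. P07007 (2005).

[15] S. Ghoshal and A. Zamolodchikov, Int. J. Mod. Phys. A **9**, 3841 (1994); R. Chatterjee and A. Zamolodchikov, Mod. Phys. Lett. A **9**, 2227 (1994).

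[16] A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Int. J. Mod. Phys. B **4**, 1003 (1990).

[17] R. Chatterjee, Mod. Phys. Lett. A **10**, 973 (1995).

[18] H. Casini and M. Huerta, Class. Quantum Grav. **26**, 185005 (2009).

[19] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (de Gruyter, 2012), Chs. 6 and 7.

[20] J. B. Garnett, *Bounded Analytic Functions* (Springer, 2007), Ch. II.
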